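\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}

\begin{document}

\begin{center}
{\large\bf BRAIDS AND HYDRODYNAMICS:\\[2pt]
AN ELEMENTARY CONSTRUCTION OF KNOTTED FLOWLINES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Etnyre and Ghrist constructed a steady, nonsingular, real-analytic Euler
flow on a Riemannian $S^3$, transverse to the tight contact structure, with
every knot and link among its closed flowlines. We give a short,
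self-contained proof. A computation with braid words shows that every link
closes a shuffle of three packets of strands. Three linear saddles produce
the shuffles needed, and a rescaling of the standard contact form produces
the saddles. Universal templates are not assumed, and no theorem of contact
topology is used in the construction.

\medskip\noindent
{\sc AMS classification: 57K10, 76B03, 37C27, 53D10.}
\end{abstract}

% **************************************
\section{Introduction}
% **************************************

The closed particle paths of a steady three-dimensional fluid are knots, and
any finite collection of them is a link. One may ask how many link types a
single perfect fluid can hold. Etnyre and Ghrist showed that, if the metric
may be chosen, it can hold them all.

\begin{main}[Etnyre \& Ghrist \cite{EG:III}]
For some Riemannian metric on $S^3$, the Euler equations have a steady,
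nowhere vanishing, real-analytic solution $u$ such that every knot and link
is isotopic to a union of periodic flowlines of $u$. One can take $u$
transverse to the standard tight contact structure.
\end{main}

The original proof finds a horseshoe in an ABC flow on $T^3$ by Melnikov
analysis. It transplants the horseshoe to $S^3$ using characteristic
foliations and Eliashberg's classification of tight balls. It then adjusts
the twisting until the Birman--Williams template of the horseshoe is one
which Ghrist \cite{G97} had proved to carry all links.

Later work allows the contact topology to be shortened. Area-preserving disc
maps can be suspended to Reeb flows, as shown by Abbondandolo, Bramham,
Hryniewicz and Salom\~ao \cite{ABHS} and, by a brief argument ending in
Gray's stability theorem, by Cardona, Miranda, Peralta-Salas and Presas
\cite{CMPP}. There are also disc maps whose suspensions contain all links
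\cite{Kin,Col}. The shortest route we know of in the literature would combine
such a suspension with Ghrist's theorem and structural stability. That route
still leaves the knot theory to \cite{G97}, which nests an infinite family of
templates inside a single one by renormalization.

The purpose of this paper is to prove both halves directly. Ghrist's theorem
is replaced by three short computations in the braid group, which lead to
Proposition~\ref{prop_Shuffle}. The contact topology is replaced by the single
formula~(\ref{eq_Form}). Apart from calculus and the elementary braid
relations, we assume only Alexander's theorem that every link is a closed
braid, the contraction principle, and Weierstrass approximation. The metric
we obtain is analytic, and the flow preserves its Riemannian volume.

Several ideas are borrowed. Playing a positive coil against a negative one
is Ghrist's idea \cite{G97}. Lemma~\ref{lem_Uncoil} is the uncoiling of Lorenz
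braids due to Birman and Williams \cite{BW} and Birman and Kofman \cite{BK},
with extra factors carried along as in \cite{dPHR}. We claim no novelty for
the statement of Lemma~\ref{lem_Normal}: de Paiva, Hui and
Rodr\'{\i}guez Migueles \cite{dPHR} deduce a normal form of this kind, with
more control of the signs, \emph{from} Ghrist's theorem (see also
\cite{dPL1,dPL2}). Here we prove the normal form by hand and argue in the
opposite direction. The coding and persistence of horseshoe orbits are
classical \cite{Sma}, and (\ref{eq_Form}) is a variant of the suspension in
\cite{CMPP} which leaves the contact structure fixed.

% **************************************
\section{Background}
% **************************************

This section fixes notation and records the few standard facts we need.

\subsection{Reeb fields and Euler flows}

Let $g$ be a metric on $S^3$ with volume form $\mu$. A vector field $u$ is a
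\emph{steady Euler flow} if, for some function $P$,
\begin{equation}\label{eq_Euler}
 \iota_u\,d(\iota_u g)=-dP, \qquad d(\iota_u\mu)=0 .
\end{equation}
On the unit sphere of $\R^4=\C^2$ put
$\alpha_0=\frac12(x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3)$. Its kernel $\xi_0$, the
field of complex tangent lines, is the standard tight contact structure. For
$f>0$, the \emph{Reeb field} of $\alpha=f\alpha_0$ is defined by
$\iota_u d\alpha=0$ and $\alpha(u)=1$. It is nowhere zero, transverse to
$\xi_0$, and analytic if $f$ is. The next lemma is a special case of the
correspondence in \cite{EG:I}.

\begin{lemma}\label{lem_Euler}
If $f>0$ is analytic, the Reeb field $u$ of $\alpha=f\alpha_0$ is a steady
Euler flow for an analytic metric.
\end{lemma}

\begin{proof}
Let $\Pi v=v-\alpha(v)u\in\xi_0$ and
$g(v,w)=\alpha(v)\alpha(w)+f\,\langle\Pi v,\Pi w\rangle$, where the bracket is
Euclidean. Then $\iota_ug=\alpha$. On $\xi_0$ we have $d\alpha=f\,d\alpha_0$,
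which is the area form of $g$, so $\mu=\alpha\wedge d\alpha$ and
$\iota_u\mu=d\alpha$. Hence (\ref{eq_Euler}) holds with $P$ constant.
\end{proof}

\subsection{Braids}

Words in the braid group $B_n$ are read from left to right. In $\sigma_i$
the strand in position $i$ passes over the strand in position $i+1$. We
regard $B_n\subset B_{n+1}$, let $S$ be the shift
$\sigma_i\mapsto\sigma_{i+1}$, and denote by a bar the mirror homomorphism
$\sigma_i\mapsto\sigma_i^{-1}$. Write $X\sim Y$ if the closures of $X$ and $Y$
are isotopic links. For $X,Y\in B_n$,
\begin{equation}\label{eq_Markov}
 XY\sim YX, \qquad S(X)\,\sigma_1\,S(Y)\sim XY ;
\end{equation}
the second move removes a curl from a closed braid on $n+1$ strands.

The braid $\delta_r=\sigma_1\cdots\sigma_{r-1}$ (with $\delta_1=1$) carries the
first strand over to position $r$, so
\begin{equation}\label{eq_Shift}
 \delta_{r+1}Y=S(Y)\,\delta_{r+1}\qquad (Y\in B_r).
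\end{equation}
The full twist $\delta_r^{\,r}$ is central in $B_r$, and its mirror is its
inverse.

For a list of positive integers $d=(d_1\le\dots\le d_p)$, set
\[
 \La(d)=S^{p-1}(\delta_{d_p+1})\cdots S(\delta_{d_2+1})\,\delta_{d_1+1},
 \qquad
 T(d)=\delta_{d_1}\delta_{d_2}\cdots\delta_{d_p}.
\]
In the \emph{Lorenz braid} $\La(d)$ the first $p$ strands keep their order, and
the $i$th of them moves right over the first $d_i$ of the remaining strands.
If all $d_i$ equal $n$, we get the braid $D_{p,n}\in B_{p+n}$ in which $p$
parallel strands cross over $n$ parallel strands. Braids slide along these two
bundles:
\begin{equation}\label{eq_Slide}
 Z\,D_{p,n}=D_{p,n}\,S^n(Z)\quad (Z\in B_p),\qquad
 D_{p,n}\,Y=S^p(Y)\,D_{p,n}\quad (Y\in B_n),
\end{equation}
and likewise for $\overline{D_{p,n}}$. Finally, for $N=p+n$,
\begin{equation}\label{eq_D}
 D_{p,n}=\delta_p^{-p}\,\delta_N^{\,p}.
\end{equation}
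Indeed, $\delta_N=\delta_p\,S^{p-1}(\delta_{n+1})$, so (\ref{eq_Shift}) gives
$\delta_N^{\,j+1}=\delta_p\,\delta_N^{\,j}\,S^{p-1-j}(\delta_{n+1})$ for
$0\le j<p$. Apply this with $j=p-1,\dots,0$.

\subsection{Shuffles}

We draw a braid as a set of strands $(x_i(t),y_i(t))$, $0\le t\le1$. The
coordinate $x$ gives the position, and larger $y$ means ``over.'' Strands are
numbered by their starting positions, and strand $i$ ends in position
$\tau i$. To three \emph{colours} $a=-1,0,1$ we assign the \emph{heights}
\[
 h_{-1}=1,\qquad h_0=-1,\qquad h_1=0 .
\]

\begin{dfn}
A \emph{shuffle} is a braid whose strands start in three consecutive packets,
coloured $-1,0,1$ from left to right, with the following property. Whenever
two strands have the same $x$-coordinate, their colours differ, and the one
whose colour has greater height passes over. Let $c(i)$ be the colour of
strand $i$. The \emph{itinerary} of $i$ is the sequence
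$(c(\tau^ki))_{k\ge0}$, and the shuffle is \emph{separating} if distinct
strands have distinct itineraries.
\end{dfn}

Thus the left packet lies on top and the middle packet at the bottom. A
shuffle is determined as a braid by $c$ and $\tau$: slide each packet into its
own plane $y=h_a$, and then pull the strands straight.

% **************************************
\section{A Reeb field with all separating shuffles}
% **************************************

We first show that every link closes a separating shuffle. We then find all
such shuffles in one flow on a solid torus, and finally imitate that flow by a
Reeb field.

\begin{lemma}\label{lem_Uncoil}
Let $d=(d_1\le\dots\le d_p)$ with $d_p\le n$, and let $X\in B_n$ and
$Y\in B_{d_1}$. Then
\[
 S^p(X)\,\La(d)\,Y\ \sim\ X\,Y\,T(d),
\]
where the left side has $p+n$ strands and the right side has $n$.
\end{lemma}

\begin{proof}
Put $r=d_1$ and $Z=S^{p-1}(X)\,\La(d_2,\dots,d_p)$. By (\ref{eq_Shift}) and
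(\ref{eq_Markov}), the left side is
\[
 S(Z)\,\delta_{r+1}Y=S(ZY)\,\delta_{r+1}=S(ZY)\,\sigma_1\,S(\delta_r)
 \ \sim\ Z\,Y\delta_r .
\]
If $p=1$ we are done. Otherwise $Y\delta_r\in B_{d_2}$, and induction on $p$
applies.
\end{proof}

The next step spreads the letters of a braid word along a coiled ribbon, one
letter to each turn, so that their indices increase.

\begin{lemma}\label{lem_Normal}
Every link is the closure of a braid
$\delta_1^{s_1}\delta_2^{s_2}\cdots\delta_N^{s_N}\in B_N$ with $s_r\in\Z$.
\end{lemma}

\begin{proof}
By Alexander's theorem \cite{Ale}, the link closes some $\beta\in B_n$,
$n\ge2$. The central element $\delta_n^{\,n}$ is a positive word containing
every $\sigma_i$, so $\sigma_i^{-1}$ equals $\delta_n^{-n}$ times a positive
word. Hence $\beta=\delta_n^{\,nm}\sigma_{i_1}\cdots\sigma_{i_k}$ for some
$m\in\Z$. Put $p=(k+1)n$, $N=p+n$ and $D=D_{p,n}$. Since $\delta_n^{\,p}$ is
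central in $B_n$, Lemma~\ref{lem_Uncoil} with $X=1$ and
$Y=\delta_n^{-p}\beta$ gives
\[
 \beta\ \sim\ DY\ \sim\ YD=\delta_n^{\,nm-p}\,\sigma_{i_1}\cdots\sigma_{i_k}\,D .
\]
If $1\le j\le k$, $A\in B_{jn}$ and $Z\in S^{(j-1)n}(B_n)$, then $A$ and
$S^n(Z)$ involve disjoint sets of strands, so by (\ref{eq_Slide})
\[
 A\,Z\,D=A\,D\,S^n(Z)\ \sim\ S^n(Z)\,A\,D=A\,S^n(Z)\,D .
\]
Apply this for $j=1,\dots,k$ in turn, taking for $Z$ the last $k-j+1$ letters
before $D$ and for $A$ everything before $Z$. The $j$th letter is shifted $j$
times, so
\[
 \beta\ \sim\ \delta_n^{\,nm-p}\,\sigma_{r_1}\cdots\sigma_{r_k}\,D,
 \qquad r_j=jn+i_j,\qquad n<r_1<\dots<r_k<p .
\]
Substitute $\sigma_r=\delta_r^{-1}\delta_{r+1}$ and (\ref{eq_D}). The
subscripts in the resulting word never decrease.
\end{proof}

\begin{prop}\label{prop_Shuffle}
Every link is the closure of a separating shuffle.
\end{prop}

\begin{proof}
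Take the braid of Lemma~\ref{lem_Normal}, and choose an integer $m\ge1$ with
$s_r+mr>0$ for all $r$. Let $d$ be the list in which each $r=1,\dots,N$ occurs
$s_r+mr$ times, and $e$ the list in which it occurs $mr$ times. Call their
lengths $p$ and $q$. The braid
$\delta_r^{-mr}=\overline{\delta_r^{\,mr}}$ commutes with
$\delta_1,\dots,\delta_r$, so
\[
 \delta_1^{s_1}\cdots\delta_N^{s_N}=\overline{T(e)}\;T(d).
\]
Let $C=\overline{D_{q,N}}$, and define
\[
 W=S^p(C)\cdot\La(d)\cdot S^p\bigl(C^{-1}\,\overline{\La(e)}\bigr)\ \in\ B_{p+q+N}.
\]
Divide the strands into consecutive packets of sizes $p$, $q$, $N$. The first
factor moves the middle packet under the right one, out of the way. The second
interleaves the left packet over the right one. The third brings the middle
packet back and then interleaves it with the others, always underneath. So $W$
is a shuffle. Using conjugation, Lemma~\ref{lem_Uncoil}, (\ref{eq_Slide}), and
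the mirror image of Lemma~\ref{lem_Uncoil}, we find
\begin{align*}
 W&\sim S^p\bigl(C^{-1}\,\overline{\La(e)}\,C\bigr)\,\La(d)
   \sim C^{-1}\,\overline{\La(e)}\,C\,T(d)\\
  &\sim C\,T(d)\,C^{-1}\,\overline{\La(e)}
   =S^q\bigl(T(d)\bigr)\,\overline{\La(e)}
   \sim T(d)\,\overline{T(e)}\sim\overline{T(e)}\,T(d).
\end{align*}
Thus $W$ closes to the given link.

Suppose that strands $i<j$ have the same itinerary. Since $\tau$ is strictly
increasing on each packet, the gap $\tau^kj-\tau^ki$ is nondecreasing in $k$.
It is also periodic, hence constant. Every strand of the left or middle packet
ends strictly to the right of where it starts, so for some $k$ both $\tau^ki$
and $\tau^kj$ lie in the right packet. But $d$ takes every value $1,\dots,N$,
so any two neighbours in the right packet end with a strand of the left packet
between them. The gap therefore grows at the next step, a contradiction.
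\end{proof}

This completes the knot theory. To make a flow perform the shuffles, we give
each packet a linear saddle of its own. Let
$U=\{x^2+y^2\le36\}\times\R/\Z$, with last coordinate $t$. For a function $H$
on $U$ put
\[
 X_H=H_y\,\del_x-H_x\,\del_y+\del_t .
\]

\begin{thm}\label{thm_Saddles}
There are a smooth function $H$ on $U$ and a $C^1$-open set $\N$ of smooth
vector fields on $U$, containing $X_H$, with the following property. For every
$X\in\N$, every separating shuffle occurs as a closed braid of periodic orbits
of $X$.
\end{thm}

\begin{proof}
Choose a smooth function $\rho:[0,1]\to[1,100]$ equal to $1$ near $t=0$ and to
$100$ near $t=1$. For each colour $a$ consider the tube
\[
 V_a=\bigl\{\,|x-a|\le 3\rho(t)/100,\ \ |y-h_a|\le 3/\rho(t)\,\bigr\}
 \ \subset\ [-4,4]^2\times[0,1].
\]
On $V_a$ we have $|x-a|\le0.3$ when $\rho\le10$, and $|y-h_a|\le0.3$ when
$\rho\ge10$. The three tubes are therefore disjoint, and there is a smooth
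function $G$ on $\R^2\times[0,1]$ equal to $(x-a)(y-h_a)$ near each $V_a$. Put
$H=(\rho'/\rho)\,G$. This vanishes near $t=0$ and $t=1$, so it defines a smooth
function on $U$.

Let $R_a$ be the rectangle $V_a\cap\{t=0\}$. The orbit of $X_H$ through
$(x,y)\in R_a$ is
\[
 t\longmapsto\bigl(a+\rho(t)(x-a),\ h_a+(y-h_a)/\rho(t),\ t\bigr),
\]
which stays in $V_a$. The return map on $R_a$ is thus
\[
 F(x,y)=\bigl(a+100(x-a),\ h_a+(y-h_a)/100\bigr).
\]
For a field $C^1$-close to $X_H$, the orbits from the three rectangles still go
once around $U$, transversally to the discs $t=\mathrm{const}$, and the return
map $F+(\phi,\psi)$ is $C^1$-close to $F$. Let $\N$ be a convex open
neighbourhood of $X_H$ on which this holds with $\phi$, $\psi$ and their first
partial derivatives bounded by $1/200$. Note that $H$ and $\N$ have been chosen
once and for all. Now fix a separating shuffle, with colours $c$ and
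permutation $\tau$.

\medskip\noindent
{\bf Claim 1:} \emph{The shuffle occurs in $X_H$.}

\smallskip\noindent
\emph{Proof of Claim 1:} Define $z_i=(x_i,y_i)\in[-1,1]^2$ by
\[
 x_i=0.99\sum_{k\ge0}100^{-k}\,c(\tau^ki),\qquad
 y_i=0.99\sum_{k\ge0}100^{-k}\,h_{c(\tau^{-k-1}i)} .
\]
With $a=c(i)$ we have $x_{\tau i}-a=100(x_i-a)$ and
$y_{\tau i}-h_a=(y_i-h_a)/100$. In particular,
\begin{equation}\label{eq_Margin}
 |x_i-a|\le 2/100,\qquad |y_i-h_a|\le2 ,
\end{equation}
so $z_i\in R_a$ and $F(z_i)=z_{\tau i}$.

Let $i<j$. The permutation $\tau$ preserves order within each packet, so at the
first $k$ where the two itineraries differ we have $c(\tau^ki)<c(\tau^kj)$.
Hence $x_i<x_j$. The orbits through the $z_i$ therefore form a braid with
permutation $\tau$, whose $i$th strand lies in $V_{c(i)}$. Two strands in the
same tube keep their $x$-order. Two strands in different tubes can have the
same $x$ only when $\rho>10$, and then their $y$-coordinates are ordered as
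their heights. So this braid is the given shuffle.
\hfill$\Box_1$

\medskip\noindent
{\bf Claim 2:} \emph{The shuffle occurs in every $X\in\N$.}

\smallskip\noindent
\emph{Proof of Claim 2:} For $s\in[0,1]$ let $F_s=F+(\phi_s,\psi_s)$ be the
return map of $(1-s)X_H+sX$. We seek points $z_i'=z_i+(v_i,w_i)$ with
$|v_i|,|w_i|\le1/100$ and $F_s(z_i')=z_{\tau i}'$. By (\ref{eq_Margin}), such
a point $z_i'$ lies in $R_{c(i)}$, so the equations read
\[
 v_i=\frac{v_{\tau i}-\phi_s(z_i')}{100},\qquad
 w_{\tau i}=\frac{w_i}{100}+\psi_s(z_i').
\]
The right-hand sides map the cube $\{|v_i|,|w_i|\le1/100\text{ for all }i\}$
into its interior, with Lipschitz constant at most $1/50$ in the maximum norm.
There is thus a unique solution. It is zero at $s=0$, and smooth in $s$ by the
implicit function theorem. For each $s$ the points $z_i'$ are distinct, since
their $F_s$-orbits visit the disjoint rectangles $R_a$ according to distinct
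itineraries. The periodic orbits through them therefore give an isotopy of
closed braids, from that of Claim 1 to one made of orbits of $X$. This proves
the claim and the theorem.
\end{proof}

Because $\N$ is open, it is enough to reproduce $X_H$ approximately. This can
be done without moving the contact structure.

\begin{thm}\label{thm_Reeb}
There is a polynomial $f$ on $\R^4$, positive on $S^3$, such that every link
is isotopic to a union of periodic orbits of the Reeb field of $f\alpha_0$.
\end{thm}

\begin{proof}
For $\epsilon>0$, embed $U$ in $S^3\subset\C^2$ by
\[
 \Psi(x,y,t)=
 \frac{\bigl(\epsilon(x+iy),\ e^{2\pi it}\bigr)}{\sqrt{1+\epsilon^2(x^2+y^2)}} .
\]
The image is an unknotted solid torus, and the circles
$\{(x,y)\}\times\R/\Z$ become pairwise unlinked. So $\Psi$ sends closed braids
in $U$ to their usual closures, up to one overall reflection which depends on
orientation conventions. The reflection is harmless, since we realize all
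links. With $\lambda=\frac12(x\,dy-y\,dx)$ and $K=\pi/\epsilon^2$,
\[
 \Psi^*\alpha_0=\frac{\epsilon^2}{1+\epsilon^2(x^2+y^2)}\,(K\,dt+\lambda).
\]
Take $H$ and $\N$ from Theorem~\ref{thm_Saddles}, and set
\begin{equation}\label{eq_Form}
 \eta=\Bigl(1+\frac HK\Bigr)(K\,dt+\lambda),
 \qquad\text{so that}\qquad
 d\eta=dx\wedge dy+dH\wedge dt+\frac1K\,d(H\lambda).
\end{equation}
For a 1-form $\theta$ on $U$, define the vector field $Z_\theta$ by
$\iota_{Z_\theta}(dx\wedge dy\wedge dt)=d\theta$. Since
$\iota_{X_H}(dx\wedge dy\wedge dt)=dx\wedge dy+dH\wedge dt$, we have
$Z_\eta=X_H+K^{-1}Z_{H\lambda}$. Fix $\epsilon$ so small that $Z_\eta\in\N$
and $K>\max|H|$.

Now $\eta$ is a positive multiple of $\Psi^*\alpha_0$. Extending the
multiplier, write $\eta=\Psi^*(f_0\alpha_0)$ with $f_0$ smooth and positive on
$\R^4$. By the Weierstrass theorem there is a polynomial $f$, so $C^2$-close to
$f_0$ on the unit ball that $f>0$ on $S^3$ and
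$Z=Z_{\Psi^*(f\alpha_0)}$ still lies in $\N$. By
Proposition~\ref{prop_Shuffle} and Theorem~\ref{thm_Saddles}, the periodic
orbits of $\Psi_*Z$ realize all links. Finally, $\Psi_*Z$ spans the kernel of
$d(f\alpha_0)$, so these are orbits of the Reeb field.
\end{proof}

\noindent
{\bf Remark:} The proof applies equally to every smooth function sufficiently
$C^2$-close to $f$. As in \cite{EG:III}, the conclusion concerns topological
link types, not transverse ones.

\begin{cor}
The Main Theorem holds, with a real-analytic metric.
\end{cor}

\begin{proof}
The Reeb field of Theorem~\ref{thm_Reeb} is analytic, nowhere zero and
transverse to $\xi_0$, and it contains all knots and links. By
Lemma~\ref{lem_Euler} it is a steady Euler flow for an analytic metric.
\end{proof}

As in the original construction, the metric is fitted to the flow. For fixed
metrics, Enciso and Peralta-Salas realize any locally finite link in Euclidean
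$\R^3$ \cite{EP}, and with Torres de Lizaur they realize any one finite link
in the round $S^3$ \cite{EPT}. Theorem~\ref{thm_Saddles} obtains all links at
once from a single open condition on a compact set, which suggests:

\medskip\noindent
{\bf Question:} \emph{Does some steady Euler flow on the round $S^3$ restrict,
on an unknotted and untwisted copy of $U$, to a rescaling of a field in $\N$?}

\small
\begin{thebibliography}{CMPP21}

\bibitem[ABHS18]{ABHS}
A. Abbondandolo, B. Bramham, U. Hryniewicz and P. Salom\~ao.
Sharp systolic inequalities for Reeb flows on the three-sphere.
\emph{Invent. Math.} 211 (2018), 687--778.

\bibitem[Ale23]{Ale}
J. W. Alexander. A lemma on systems of knotted curves.
\emph{Proc. Natl. Acad. Sci. USA} 9 (1923), 93--95.

\bibitem[BK09]{BK}
J. Birman and I. Kofman. A new twist on Lorenz links.
\emph{J. Topol.} 2 (2009), 227--248.

\bibitem[BW83]{BW}
J. Birman and R. F. Williams.
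Knotted periodic orbits in dynamical systems I: Lorenz's equations.
\emph{Topology} 22 (1983), 47--82.

\bibitem[CMPP21]{CMPP}
R. Cardona, E. Miranda, D. Peralta-Salas and F. Presas.
Constructing Turing complete Euler flows in dimension 3.
\emph{Proc. Natl. Acad. Sci. USA} 118 (2021); arXiv:2012.12828.

\bibitem[Col07]{Col}
P. Collins. Universal trellises.
\emph{J. Knot Theory Ramifications} 16 (2007), no.~4.

\bibitem[dPHR24]{dPHR}
T. de Paiva, C. O. Y. Hui and J. A. Rodr\'{\i}guez Migueles.
Generalised T-links represent all links in the 3-sphere. arXiv:2410.04391.

\bibitem[dPL26a]{dPL1}
T. de Paiva and Y. Liu.
Every link has infinitely many explicit generalised T-link presentations.
arXiv:2609.25683.

\bibitem[dPL26b]{dPL2}
T. de Paiva and Y. Liu. Polynomial-time algorithms for links.
arXiv:2610.42077.

\bibitem[EG00a]{EG:I}
J. Etnyre and R. Ghrist.
Contact topology and hydrodynamics I: Beltrami fields and the Seifert
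conjecture. \emph{Nonlinearity} 13 (2000), 441--458.

\bibitem[EG00b]{EG:III}
J. Etnyre and R. Ghrist.
Contact topology and hydrodynamics III: knotted orbits.
\emph{Trans. Amer. Math. Soc.} 352 (2000), 5781--5794; arXiv:math-ph/9906021.

\bibitem[EP12]{EP}
A. Enciso and D. Peralta-Salas.
Knots and links in steady solutions of the Euler equation.
\emph{Ann. of Math.} 175 (2012), 345--367.

\bibitem[EPT17]{EPT}
A. Enciso, D. Peralta-Salas and F. Torres de Lizaur.
Knotted structures in high-energy Beltrami fields on the torus and the sphere.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 995--1016.

\bibitem[Ghr97]{G97}
R. Ghrist. Branched two-manifolds supporting all links.
\emph{Topology} 36 (1997), 423--448.

\bibitem[Kin00]{Kin}
E. Kin. The third power of the Smale horseshoe induces all link types.
\emph{J. Knot Theory Ramifications} 9 (2000), 939--953.

\bibitem[Sma67]{Sma}
S. Smale. Differentiable dynamical systems.
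\emph{Bull. Amer. Math. Soc.} 73 (1967), 747--817.

\end{thebibliography}

\end{document}
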